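\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\algnewcommand\Input{\item[\textbf{Input:}]}
\algnewcommand\Output{\item[\textbf{Output:}]}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sweep}{\mathsf{sweep}}

\title{Detecting uniformly-distributed $\ell_2$ heavy hitters in one sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An element of a length-$n$ stream is an $\ell_2$ $\epsilon$-heavy hitter if its frequency is at least $\sqrt{\epsilon F_2}$, where $F_2$ is the sum of the squared frequencies. For arbitrary insertion-only streams, the \textsf{BPTree} algorithm finds all such elements with $O(\epsilon^{-1}\log(1/\epsilon)\log n)$ bits. Velusamy and Yu [2025] removed the factor $\log(1/\epsilon)$ for \emph{partially random order} streams, in which the heavy hitters occupy random positions and an adversary arranges everything else. Their theorem assumes $\epsilon=\Omega(2^{-\sqrt{\log n}})$, knowledge of $F_2$, and a random oracle.

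In this work, we give a short proof of their theorem with a different algorithm. We hash the universe once, sweep through the buckets with small counters, and pause the sweep whenever memory is crowded. The Misra--Gries algorithm then extracts the heavy hitters from the buckets that survive. The space remains $O(\log n/\epsilon)$ bits in the wider range $\epsilon\ge n^{-O(1/\log\log n)}$.
\end{abstract}

\section{Introduction}

Finding the frequent elements of a long stream with little memory is one of the oldest problems about data streams. The input is a sequence of $n$ items from a universe $U$ of size $\poly(n)$. We write $f_x$ for the frequency of $x\in U$, and $F_2=\sum_x f_x^2$.

The $\ell_1$ version of the problem asks for the elements with $f_x\ge\epsilon n$. Misra and Gries~\cite{MG82} solved it deterministically with $O(\log n/\epsilon)$ bits. The $\ell_2$ version asks for the elements with $f_x^2\ge\epsilon F_2$, and these may occur as few as $\sqrt{\epsilon n}$ times. For this version, \textsf{CountSketch}~\cite{CCF04} uses $O(\log^2n/\epsilon)$ bits. When there are no deletions, \textsf{CountSieve}~\cite{BCIW16} improves the dependence on $n$, and \textsf{BPTree}~\cite{BPTree} improves it further, to $O(\epsilon^{-1}\log(1/\epsilon)\log n)$ bits. This is within a factor $\log(1/\epsilon)$ of the cost of writing down $1/\epsilon$ elements.

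Braverman, Garg, and Woodruff~\cite{BGW20} removed that factor for random order streams when $\epsilon=\Omega(2^{-\sqrt{\log n}})$. Velusamy and Yu~\cite{VY25} then showed that, given $F_2$ and a random oracle, it is enough for the heavy hitters alone to be randomly placed. Their algorithm runs many hash functions in parallel. Each one launches checks that climb a forest of time intervals, each check repeatedly calls a test for super-heavy hitters, and the tests compete for a shared memory. Much of their analysis goes into controlling how these processes block one another. We prove their theorem with one hash function and no amplification by repetition.

\subsection{Our result}

\begin{theorem}[Partially random order streams]\label{thm:main}
There is a constant $n_0$ such that the following holds for all $n\ge n_0$ and $n^{-1/2}\le\epsilon\le1$. Given $\epsilon$, $F_2$, and a random oracle, Algorithm~\ref{alg:main} makes one pass over a partially random order stream of length $n$ and uses
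\[
O\!\left(\frac{\log n+\log(1/\epsilon)\log\log n}{\epsilon}\right)
\]
bits of space. With probability at least $9/10$ it reports every $\epsilon$-heavy hitter. Every element it reports is an $\epsilon/256$-heavy hitter.
\end{theorem}

For $\epsilon\ge2^{-\sqrt{\log n}}$ the space is $O(\log n/\epsilon)$, so Theorem~\ref{thm:main} contains the main theorem of~\cite{VY25} (Theorem~1.1 there). The same bound holds down to $\epsilon=n^{-O(1/\log\log n)}$. As in~\cite{VY25}, the algorithm need not be told $n$. The only results we use without proof are the Misra--Gries guarantee and a Chernoff bound. We prove Theorem~\ref{thm:main} at the end of Section~\ref{sec:main}.

\section{Technical overview}

Let $\tau=\sqrt{\epsilon F_2}$ and hash the universe into $\Theta(\tau/\epsilon)$ buckets. Since $n\le F_2=\tau^2/\epsilon$, an average bucket receives $O(\tau)$ items. Suppose we can list $O(1/\epsilon)$ buckets that include the buckets of all heavy hitters. These buckets carry $O(\tau/\epsilon)$ items in total, so within them the heavy hitters are heavy in the $\ell_1$ sense, and Misra--Gries finds them. The task is to produce the list.

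\subsection{Warmup: light elements occur once}

Let $\lambda=\Theta(\log(2/\epsilon))$, and cut a constant fraction of the stream into $\Theta(\tau/\lambda)$ \emph{windows}. We choose the constants so that, per window, a heavy hitter is expected to occur at least $2\lambda$ times and an average bucket receives at most $\lambda/2$ items.

To test a bucket, we \emph{open} it: we count its items, subtract $\lambda$ after every window, and drop it when the counter turns negative. The bucket of a heavy hitter survives except with probability $O(\epsilon)$. If the light elements are all distinct, the other buckets typically die at once.

We can get through all the buckets by opening a \emph{block} of $\Theta(\lambda/\epsilon)$ of them in each window. This is more than $1/\epsilon$ buckets at a time, but they are cheap. They are consecutive, so they need no names, and their counters can be capped at $O(\lambda\log n)$. Only the buckets that survive from earlier blocks need $O(\log n)$ bits each.

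\subsection{General streams}

An adversary can make light elements look heavy for a while, so that too many buckets survive at certain times. If we skipped the blocks due at those times, a heavy hitter could be lost with constant probability. We \emph{postpone} them instead: the next block is opened only when $O(1/\epsilon)$ buckets are live.

It remains to see that the sweep ends in time. An element of frequency $f$ can make its bucket look heavy for about $f/\lambda$ windows, starting from any of about $f/\lambda$ windows. The total delay should therefore be governed by $\sum_x f_x^2$, and Lemma~\ref{lem:dense} confirms this. The schedule depends on the hash function, but the opening time of a block depends only on the earlier blocks. By symmetry, the next block always looks like a fresh one (Lemma~\ref{lem:fresh}).

\subsection{Relation to earlier work}

Testing different parts of the universe in different windows, with a few bits per candidate, is the approach of~\cite{BGW20,VY25}. From~\cite{VY25} we also take two further ideas: limiting the number of simultaneous tests, and charging their total duration to $F_2$. The periodic subtraction is that of Lossy Counting~\cite{MM02}, and filtering a stream through hashed counters appears in~\cite{EV03}. Lemma~\ref{lem:fresh} is an elementary case of predictable sampling for exchangeable sequences~\cite{Kal88}, and its proof is the folklore solution of the ``next card is red'' puzzle. The simplification comes from postponing tests, together with the direct bound on their duration in Lemma~\ref{lem:dense}.

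\section{Preliminaries}

\subsection{Problem definitions}

An element $x$ is an \emph{$\epsilon$-heavy hitter} if $f_x^2\ge\epsilon F_2$. There are at most $1/\epsilon$ of them.

\begin{definition}[Partially random order streams~\cite{VY25}]
Fix a multiset of $n$ items. The copies of its $\epsilon$-heavy hitters are assigned to positions in $[n]$ by a uniformly random injection. The other items fill the remaining positions in any order, which may depend on this injection.
\end{definition}

The random oracle supplies a uniformly random hash function that is independent of the stream and costs no space. The only property of the order that we use is that each $\epsilon$-heavy hitter $x$ occupies a uniformly random $f_x$-subset of $[n]$.

\begin{theorem}[Misra--Gries~\cite{MG82}]\label{thm:mg}
There is a deterministic one-pass algorithm that stores at most $r$ elements, with one counter each, and has the following guarantee. After $s$ items, the counter of every element (taken to be $0$ if it is not stored) is at most its frequency and at least its frequency minus $s/r$.
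\end{theorem}

\subsection{Concentration bounds}

\begin{theorem}[Chernoff bound without replacement {\cite[Theorem 2.10]{JLR00}}]\label{thm:chernoff}
Let $X$ be the size of the intersection of a fixed subset of $[n]$ with a uniformly random subset of a given size, and let $\mu=\E X$. Then $\Pr[X\le\mu/2]\le e^{-\mu/8}$.
\end{theorem}

We also need the following consequence of the fourth moment method. Chebyshev's inequality would give squares in place of the cubes, which would cost a factor $\log n$ in Lemma~\ref{lem:dense}.

\begin{lemma}\label{lem:cubes}
Let $\xi_y$ be finitely many independent Bernoulli variables of mean $p$, and let $a_y\ge0$ satisfy $p\sum_y a_y\le1/2$. Then
\[
\Pr\Big[\sum_y a_y\xi_y\ge1\Big]\le40\,p\sum_y\min(1,a_y)^3 .
\]
\end{lemma}

\begin{proof}
Replacing $a_y$ by $\min(1,a_y)$ does not change the event, so assume that all $a_y\le1$. Let $Y=\sum_y a_y(\xi_y-p)$. The event implies $Y\ge1/2$, so its probability is at most $16\,\E Y^4$. Expanding the fourth power and then applying Cauchy--Schwarz,
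\[
\E Y^4\le p\sum_y a_y^4+3\Big(p\sum_y a_y^2\Big)^2
\le p\sum_y a_y^3+3\Big(p\sum_y a_y\Big)\Big(p\sum_y a_y^3\Big)
\le\frac52\,p\sum_y a_y^3 .\qedhere
\]
\end{proof}

\section{Streaming algorithm for finding the heavy buckets}\label{sec:sweep}

In this section, we describe and analyze the sweep. From now on, ``heavy hitter'' means $\epsilon$-heavy hitter. Set
\begin{gather*}
\tau=\sqrt{\epsilon F_2},\qquad \delta=\epsilon/400,\qquad \lambda=\lceil4\ln(1/\delta)\rceil,\qquad k=\lceil10^7/\epsilon\rceil,\\
M=\lfloor\tau/(40\lambda)\rfloor,\qquad B=\lambda k,\qquad N=MB,\qquad L=1+\lceil\log_2M\rceil .
\end{gather*}
Since $n\le F_2\le n^2$, we have $n^{1/4}\le\tau\le n$. Also $\lambda=O(\log n)$, so $\tau\ge200\lambda$ for $n\ge n_0$. Therefore
\begin{equation}\label{eq:params}
\tau/50\le\lambda M\le\tau/40
\qquad\text{and}\qquad
n\le F_2\le\frac{k\tau^2}{10^7}\le\frac{k\lambda^2M^2}{4000}.
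\end{equation}

Let $h:U\to[M]\times[B]$ be uniformly random. The $N$ values of $h$ are the \emph{buckets}, and $\{i\}\times[B]$ is \emph{block} $i$. The \emph{content} of bucket $c$ is $V_c=h^{-1}(c)$. Each $V_c$ is distributed as the random set $V$ that includes every element independently with probability $1/N$.

\begin{algorithm}[H]
\caption{$\sweep(m)$, for an integer $m\ge2M$}\label{alg:sweep}
\begin{algorithmic}[1]
\Input the items at positions $m+1,\dots,2m$; the first $2MW$ of them form $2M$ windows of length $W=\lfloor m/(2M)\rfloor$
\State initially no bucket is live
\For{each window $t=1,\dots,2M$}
\If{at most $k$ buckets are live and some block has not been opened}
\State \emph{open} the first such block: make its $B$ buckets live, each with counter $0$
\EndIf
\For{each item $x$ of the window}
\State if $h(x)$ is live and its counter is less than $\lambda L$, add $1$ to that counter
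\EndFor
\State subtract $\lambda$ from every live counter, and \emph{drop} the buckets whose counters are negative
\EndFor
\Output the set of live buckets if all blocks were opened and at most $k$ buckets are live; otherwise the sweep \emph{fails} and outputs $\emptyset$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Space]\label{lem:space}
For every $m\le n$, $\sweep(m)$ uses $O(k\log n+B\log\log n)$ bits.
\end{lemma}

\begin{proof}
Store the most recently opened block as an array. Each of its $B$ entries is either ``dropped'' or a counter in $\{0,\dots,\lambda L\}$, and so takes $O(\log\log n)$ bits. At most $k$ buckets were live when this block was opened. Store those in a list, with $O(\log n)$ bits for each name and counter.
\end{proof}

For the rest of the section, fix $m$ with $n/8<m\le n/4$. By~\eqref{eq:params}, $m/(2M)\ge2.5\lambda n/\tau$ and $W\le n/M\le\lambda N/4000$. Since $\lambda n/\tau\ge2$, we get $m\ge 2M$ and
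\begin{equation}\label{eq:window}
2\lambda n/\tau\le W\le\lambda N/2 .
\end{equation}
An \emph{interval} $I=[s,t]$ consists of the windows $s,\dots,t$. We write $|I|$ for its number of windows and $f_{y,I}$ for the frequency of $y$ in it.

\subsection{The sweep finishes}

In this subsection the stream is fixed and arbitrary, and all probabilities are over $h$.

\begin{lemma}[The next block looks fresh]\label{lem:fresh}
For every window $s$ and every family $\mathcal P$ of subsets of $U$, the expected number of buckets $c$ that are opened in window $s$ and have $V_c\in\mathcal P$ is at most $B\cdot\Pr[V\in\mathcal P]$.
\end{lemma}

\begin{proof}
Let $E_i$ be the event that block $i$ is opened in window $s$. The algorithm ignores the items of unopened blocks, so $E_i$ is determined by the contents of blocks $1,\dots,i-1$. Exchanging the contents of blocks $i$ and $M$ therefore preserves $E_i$, and it also preserves the distribution of $h$. As the events $E_i$ are disjoint, for every $b\in[B]$ we have
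\[
\sum_{i=1}^M\Pr[E_i\text{ and }V_{(i,b)}\in\mathcal P]
=\sum_{i=1}^M\Pr[E_i\text{ and }V_{(M,b)}\in\mathcal P]
\le\Pr[V\in\mathcal P].
\]
Now sum over $b$.
\end{proof}

Call a set of elements \emph{dense} on $I$ if its members occur at least $\lambda|I|$ times in $I$ altogether.

\begin{lemma}[Few dense intervals]\label{lem:dense}
$\displaystyle\sum_I\Pr[V\text{ is dense on }I]\le\frac{80F_2}{\lambda^2N}$.
\end{lemma}

\begin{proof}
Let $a_{y,I}=f_{y,I}/(\lambda|I|)$. By~\eqref{eq:window}, $\frac1N\sum_y a_{y,I}=W/(\lambda N)\le1/2$. So Lemma~\ref{lem:cubes} gives
\[
\Pr[V\text{ is dense on }I]\le\frac{40}N\sum_y\min(1,a_{y,I})^3 .
\]
Fix $y$ and put $a=f_y/\lambda$. If $|I|=j$, then $a_{y,I}\le a/j$. Each occurrence of $y$ lies in at most $j$ intervals of length $j$, so $\sum_{|I|=j}a_{y,I}\le a$. Hence
\[
\sum_I\min(1,a_{y,I})^3\le\sum_{j\ge1}a\min(1,a/j)^2\le a\int_0^\infty\min(1,a/z)^2\,dz=2a^2=\frac{2f_y^2}{\lambda^2}.
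\]
Summing over $y$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:finish}
The sweep fails with probability at most $1/50$.
\end{lemma}

\begin{proof}
Let $\ell_t$ be the number of live buckets after window $t$, with $\ell_0=0$. If a bucket is opened in window $s$ and is still live after window $t$, then its content is dense on $[s,t]$, because its counter is nonnegative after $t-s+1$ subtractions. Lemmas~\ref{lem:fresh} and~\ref{lem:dense} and the bound~\eqref{eq:params} give
\[
\E\sum_{t=1}^{2M}\ell_t\le\sum_{s\le t}B\cdot\Pr[V\text{ is dense on }[s,t]]\le\frac{80F_2}{\lambda^2M}\le\frac{kM}{50}.
\]
By Markov's inequality, $\sum_t\ell_t\le kM$ with probability at least $49/50$. In that case at least $M+1$ of the indices $t\in\{0,\dots,2M\}$ have $\ell_t\le k$. After each of the first $M$ such indices, a block is opened in the next window. At the $(M+1)$-st, all blocks have been opened and at most $k$ buckets are live. The number of live buckets cannot grow after that.
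\end{proof}

\subsection{Heavy buckets survive}

We now use the randomness of the order.

\begin{lemma}\label{lem:survive}
For every heavy hitter $x$, the bucket $h(x)$ is dropped with probability at most $8\delta$.
\end{lemma}

\begin{proof}
Call an interval $I$ \emph{thin} if $f_{x,I}<\lambda|I|$. By~\eqref{eq:window}, $\E f_{x,I}\ge\tau W|I|/n\ge2\lambda|I|$. So by Theorem~\ref{thm:chernoff}, $I$ is thin with probability at most $e^{-\lambda|I|/4}\le\delta^{|I|}$.

Suppose that $h(x)$ is opened in window $s$ and dropped at the end of window $t$. If its counter never reached the cap $\lambda L$, then $[s,t]$ is thin. Otherwise, let $u$ be the last window in which the counter reached the cap, and let $I=[u+1,t]$. The final value of the counter is negative, and it is at least $\lambda(L-1)+f_{x,I}-\lambda|I|$. This forces $|I|\ge L$ and $f_{x,I}<\lambda|I|$. So one of two events occurs.
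\begin{enumerate}
\item \emph{A thin interval starts at the window in which $h(x)$ is opened.} Apply Lemma~\ref{lem:fresh} to the family of sets containing $x$. Conditioned on the stream, $h(x)$ is opened in any given window with probability at most $B/N=1/M$. Thinness depends only on the stream. So this event has probability at most $2M\cdot\frac1M\sum_{j\ge1}\delta^j\le4\delta$.
\item \emph{Some interval of at least $L$ windows is thin.} This has probability at most $2M\sum_{j\ge L}\delta^j\le4M\delta^L\le4\delta$, because $\delta^{L-1}\le2^{-(L-1)}\le1/M$.\qedhere
\end{enumerate}
\end{proof}

\section{Streaming algorithm for detecting $\ell_2$ $\epsilon$-heavy hitters}\label{sec:main}

The full algorithm follows the sweep with Misra--Gries. It tries every power of two for $m$, so that it does not need to know $n$.

\begin{algorithm}[H]
\caption{Algorithm for $\ell_2$ $\epsilon$-heavy hitters}\label{alg:main}
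\begin{algorithmic}[1]
\Input a stream, and the values $\epsilon$ and $F_2$
\For{each power of two $m\ge2M$, concurrently}
\State run $\sweep(m)$ on positions $m+1,\dots,2m$, and let $S$ be its output
\State run Misra--Gries with $32k$ counters on the items $x$ at positions $2m+1,\dots,4m$ with $h(x)\in S$
\State after position $4m$, replace the saved answer by the set of elements with counter at least $\tau/16$
\EndFor
\Output the saved answer
\end{algorithmic}
\end{algorithm}

The set $S$ depends on $h$, so we bound the load of all small sets of buckets at once.

\begin{lemma}\label{lem:load}
For every stream, with probability at least $1-10^{-7}$, every set of at most $k$ buckets receives at most $2k\tau$ items.
\end{lemma}

\begin{proof}
Let $X_c=\sum_{y\in V_c}f_y$. Its mean is $n/N$, which is at most $\tau$ by~\eqref{eq:params}, and its variance is at most $F_2/N$. Thus $Z=\sum_c(X_c-n/N)^2$ has mean at most $F_2\le10^{-7}k\tau^2$. By Markov's inequality, $Z\le k\tau^2$ with the stated probability. In that case Cauchy--Schwarz gives $\sum_{c\in S}X_c\le k\tau+\sqrt{kZ}\le2k\tau$ whenever $|S|\le k$.
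\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
At any moment the algorithm holds at most one sweep, one Misra--Gries table with its set $S$, and one saved answer. By Lemma~\ref{lem:space}, the space is $O(k\log n+\lambda k\log\log n)$, which is the claimed bound.

Misra--Gries never overcounts. So every reported element has $f_x\ge\tau/16$, that is, $f_x^2\ge\epsilon F_2/256$.

The output comes from the largest power of two $m$ with $4m\le n$. It satisfies $n/8<m\le n/4$, so Section~\ref{sec:sweep} applies to it. Consider the following four events.
\begin{enumerate}
\item The sweep fails. This has probability at most $1/50$, by Lemma~\ref{lem:finish}.
\item The bucket of some heavy hitter is dropped. This has probability at most $8\delta/\epsilon=1/50$, by Lemma~\ref{lem:survive}.
\item Some set of at most $k$ buckets receives more than $2k\tau$ items. This has probability at most $10^{-7}$, by Lemma~\ref{lem:load}.
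\item Some heavy hitter occurs fewer than $\tau/8$ times at positions $2m+1,\dots,4m$. Each one is expected to occur there at least $\tau/4$ times. By Theorem~\ref{thm:chernoff} and $\tau\ge8\lambda$, this has probability at most $e^{-\tau/32}/\epsilon\le\delta/\epsilon=1/400$.
\end{enumerate}
With probability at least $9/10$, none of them occurs. Then $S$ contains the bucket of every heavy hitter, and Misra--Gries reads at most $2k\tau$ items. By Theorem~\ref{thm:mg}, every heavy hitter ends with a counter of at least $\tau/8-2k\tau/(32k)=\tau/16$, and is reported.
\end{proof}

Finally, suppose we are only given an estimate $\widehat F$ with $F_2/C\le\widehat F\le F_2$, for a known constant $C$. Take $\tau=(\epsilon\widehat F)^{1/2}$ and $k=\lceil10^7C/\epsilon\rceil$. Heavy hitters still have frequency at least $\tau$, and~\eqref{eq:params} still holds for large $n$. The same proof then gives Theorem~\ref{thm:main} with $256C$ in place of $256$.

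\begin{thebibliography}{99}

\bibitem{MG82}
J.~Misra and D.~Gries. Finding repeated elements. \emph{Science of Computer Programming}, 2(2):143--152, 1982.

\bibitem{CCF04}
M.~Charikar, K.~Chen, and M.~Farach-Colton. Finding frequent items in data streams. \emph{Theoretical Computer Science}, 312(1):3--15, 2004.

\bibitem{BCIW16}
V.~Braverman, S.~R. Chestnut, N.~Ivkin, and D.~P. Woodruff. Beating CountSketch for heavy hitters in insertion streams. In \emph{STOC}, 2016.

\bibitem{BPTree}
V.~Braverman, S.~R. Chestnut, N.~Ivkin, J.~Nelson, Z.~Wang, and D.~P. Woodruff. BPTree: an $\ell_2$ heavy hitters algorithm using constant memory. In \emph{PODS}, 2017.

\bibitem{BGW20}
M.~Braverman, S.~Garg, and D.~P. Woodruff. The coin problem with applications to data streams. In \emph{FOCS}, 2020.

\bibitem{VY25}
S.~Velusamy and H.~Yu. Optimally detecting uniformly-distributed $\ell_2$ heavy hitters in data streams. arXiv:2509.07286, 2025.

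\bibitem{MM02}
G.~S. Manku and R.~Motwani. Approximate frequency counts over data streams. In \emph{VLDB}, 2002.

\bibitem{EV03}
C.~Estan and G.~Varghese. New directions in traffic measurement and accounting: focusing on the elephants, ignoring the mice. \emph{ACM Transactions on Computer Systems}, 21(3):270--313, 2003.

\bibitem{Kal88}
O.~Kallenberg. Spreading and predictable sampling in exchangeable sequences and processes. \emph{The Annals of Probability}, 16(2):508--534, 1988.

\bibitem{JLR00}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\end{thebibliography}
\end{document}
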